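\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\prodstar}{\stackrel{*}{\Rightarrow}}
\newcommand{\fork}{\mathrel{\triangleright}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Widths of regular languages by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many words of length $n$ in a regular language can be pairwise
incomparable, when a partial order on the alphabet is extended
lexicographically? Mestel proved that this number grows either polynomially
or exponentially, according to whether the loops at each state of a trim NFA
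form a chain, and that in the exponential case the language contains a single
antichain of exponential growth. We give a two-paragraph proof of this
theorem. An explicit regular expression replaces the Ramsey-style construction
of the antichain, and one application of the pigeonhole principle replaces the
induction behind the polynomial bound. We also give short proofs of Mestel's
results on the exact order of polynomial growth and of the dichotomy for
context-free languages.
\end{abstract}

\section{Introduction}

The \emph{width} of a partially ordered set is the maximum size of a subset
whose elements are pairwise incomparable. Its study goes back to
Sperner~\cite{sperner}. For a language $L$ under the lexicographic partial
order, Mestel~\cite{widths} asked how the width of the set of words of length
$n$ depends on $n$. The question comes from computer security, where these
widths measure the information that a deterministic finite-state system can
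pass from one user to another~\cite{flow}.

The main theorem of~\cite{widths} (Theorem 16; we use the numbering of the
arXiv version) characterises the NFA for which the growth is polynomial, and
shows that the language of every other NFA contains an exponential antichain.
The proof given there is the only one we know of. To find the antichain, it
takes the Kleene star of two incomparable loops and removes prefixes from it by
an infinite Ramsey-style construction, which must control the loss in growth
rate at every stage. To get the polynomial bound, it deletes states one at a
time and applies lemmas on the growth of products and unions.

In this note we prove the same theorem without any of these steps. If $u$ and
$v$ are incomparable loops at a state, then $(uuv+uvu)^*v$ is already an
exponential antichain. In the other direction, we record for each transition
the last step at which a run uses it. There are only polynomially many records,
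and two incomparable words with the same record contain two incomparable loops.
The proof uses nothing beyond the definition of the order. It also makes both
conclusions explicit: the antichain is regular, and the polynomial is
$(n+1)^{|\Delta|}$, where $\Delta$ is the set of transitions.

Section~\ref{sec:lang} gives the definitions and Section~\ref{sec:reg} gives the
whole proof of the main theorem. The next two sections are supplements. In
Section~\ref{sec:precise} we use a second kind of record to find the exact order
of polynomial growth, and in Section~\ref{sec:cf} we treat context-free
languages. Section~\ref{sec:open} mentions open problems. We do not revisit the
results of~\cite{widths} on undecidability and on trees.

\section{Words, order and antichains}\label{sec:lang}

Throughout, $\Sigma$ is a finite alphabet with a partial order $\preceq$. The
definitions are those of~\cite{widths}.

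\begin{definition}
For $u,v\in\Sigma^*$, put $u\preceq v$ if $u$ is a prefix of $v$, or if
$u=zau'$ and $v=zbv'$ for some words $z,u',v'$ and letters $a\prec b$. Write
$u\sim v$ if $u\preceq v$ or $v\preceq u$. A language is a \emph{chain} if
$u\sim v$ for all its words $u,v$, and an \emph{antichain} if $u\not\sim v$ for
all its distinct words $u,v$.
\end{definition}

Thus two words are incomparable exactly when there is a first position at which
they have different letters, and these two letters are incomparable. In
particular incomparable words are distinct and non-empty, and
\begin{equation}\label{eq:ext}
u\not\sim v\quad\Longrightarrow\quad xuy\not\sim xvy'
\qquad\text{for all }x,y,y'\in\Sigma^*.
\end{equation}

\begin{definition}
Let $L_{=n}$ be the set of words of length $n$ in $L$, and let $W_L(n)$ be the
maximum size of an antichain in $L_{=n}$. A function
$f:\mathbb{N}\to\mathbb{N}$ is \emph{exponential} if
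$\limsup f(n)/2^{\epsilon n}>0$ for some $\epsilon>0$. It is \emph{polynomial}
if $\limsup f(n)/n^k<\infty$ for some $k$, and has \emph{order} $k$ if this
limit is also positive.

The language $L$ has \emph{polynomial} or \emph{exponential antichain growth}
if $W_L$ is respectively polynomial or exponential. An antichain $K$ is
\emph{exponential} if $n\mapsto|K_{=n}|$ is exponential.
\end{definition}

A language containing an exponential antichain has exponential antichain
growth. The converse fails in general~\cite[Proposition 10]{widths}, since
$W_L$ does not compare words of different lengths.

\section{Regular languages}\label{sec:reg}

When distinct letters are always incomparable, $W_L(n)$ is just $|L_{=n}|$, and
the dichotomy is classical; see Krieger, Rampersad and Shallit~\cite{krs} for its
history. Their proof uses the equal-length blocks $uv$ and $vu$ for the lower
bound and deletes states for the upper bound. The induction in~\cite{widths}
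follows theirs.

Our antichain combines such blocks with a terminating word, as in the prefix
code $(00+11)^*01$ familiar from the study of lexicographic linear orders (see
for example \'Esik~\cite{esik}). Our upper bound also has relatives: deleting a
state amounts to cutting a run at its last visit there, and the order of last
visits is a standard memory structure in games~\cite{gh}. Here we record the
\emph{times} of last use of all transitions at once, and compare two runs
directly.

Let $\A=(Q,\Sigma,\Delta,q_0,F)$ be an NFA, with
$\Delta\subseteq Q\times\Sigma\times Q$. We write $p\xrightarrow{w}q$ if $w$
labels a path from $p$ to $q$. A run on a word of length $n$ is in some state at
each \emph{time} $0,\ldots,n$, and reads the $j$th letter in \emph{step} $j$,
between times $j-1$ and $j$.

\begin{definition}
A state is \emph{useful} if it is accessible and co-accessible, that is, if it
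lies on an accepting run. The set of \emph{loops} at $q$ is
$L_q=\{w\mid q\xrightarrow{w}q\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 16]{widths}}]\label{thm:main}
Let $L$ be the language of an NFA $\A$ over a partially ordered alphabet.
\begin{enumerate}[(i)]
\item The antichain growth of $L$ is polynomial if and only if $L_q$ is a chain
for all useful $q$.
\item If it is not polynomial, then $L$ contains an exponential antichain.
\end{enumerate}
Moreover, in the polynomial case $W_L(n)\leq(n+1)^{|\Delta|}$ for all $n$, and
in the other case the antichain may be taken to be regular.
\end{theorem}

\begin{proof}
Suppose that a useful state $q$ has loops $u\not\sim v$. Choose $x,y$ with
$q_0\xrightarrow{x}q\xrightarrow{y}f$ for some $f\in F$, and let
\[K=x\,(uuv+uvu)^*\,v\,y\subseteq L.\]
Regarded as strings in two symbols $u$ and $v$, the elements of $(uuv+uvu)^*v$
form a prefix-free set, because both blocks begin with $u$. So any two of them
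agree up to a place where one has $u$ and the other has $v$, and
by~\eqref{eq:ext} they give incomparable words of $K$. Hence $K$ is an antichain
with $2^m$ words of length $|xvy|+m|uuv|$ for each $m$. It is therefore
exponential, and $W_L$ is not polynomial.

It remains to show that if $W_L(n)>(n+1)^{|\Delta|}$ for some $n$, then some
useful state has incomparable loops. Choose an accepting run for each word of a
largest antichain in $L_{=n}$, and record for each transition the last step at
which the run uses it ($0$ if it is unused). By the pigeonhole principle, two
words $w\not\sim w'$ have the same record. Let $i$ be the first position at
which they differ. Let $s$ be the latest time before $i$ at which their runs are
in a common state, say $q$; it exists because both start in $q_0$. The
transition $e$ taken by the first run in step $s+1$ is not taken by the second
run in that step: if $s+1=i$ the letters differ, and if $s+1<i$ the target
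states differ. But both runs use $e$ for the last time in the same step, so
this is a step $t+1$ with $t>s$. Both runs are thus in $q$ at time $t$, and
$t\geq i$ by the choice of $s$. Then $w_{s+1}\ldots w_t$ and
$w'_{s+1}\ldots w'_t$ are loops at the useful state $q$, and they first differ
in the incomparable letters $w_i$ and $w'_i$.
\end{proof}

\section{The order of polynomial growth}\label{sec:precise}

Mestel shows that the two cases of Theorem~\ref{thm:main} can be distinguished,
and the order of polynomial growth computed, in polynomial
time~\cite[Theorems 18 and 28]{widths}. The order is found first for DFA, and
then transferred to NFA by proving that a certain path statistic depends only on
the language. We keep Mestel's relation between states (the graph $G'$
of~\cite{widths}), but bound the width in terms of the given NFA by another
count of records. Lemma~\ref{lem:drop} takes the place of the pumping argument
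in~\cite[Lemmas 26 and 27]{widths}.

In this section $L=\LL(\A)$ is non-empty, and we delete all states that are not
useful.

\begin{definition}
Write $p\fork p'$ if $p\xrightarrow{u}p$ and $p\xrightarrow{v}p'$ for some
$u\not\sim v$. A state is \emph{cyclic} if it has a non-empty loop.
\end{definition}

If $p\fork p'$ then $p$ is cyclic, and by~\eqref{eq:ext} we have $p\fork p''$ for
every $p''$ reachable from $p'$. In particular $\fork$ is transitive. Also
$p\fork p$ says that $L_p$ is not a chain. Assume from now on that the antichain
growth is polynomial, so that $\fork$ is a strict partial order by
Theorem~\ref{thm:main}.

\begin{definition}
The \emph{rank} $r(q)$ is the largest $k$ for which there are cyclic states
$p_0\fork p_1\fork\cdots\fork p_k$ with $p_0$ reachable from $q$. If no cyclic
state is reachable from $q$ then $r(q)=-1$.
\end{definition}

Rank never increases along a transition, and the remarks above show that
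$p\fork p'$ implies $r(p)>r(p')$. For $S\subseteq Q$, let $r(S)$ be the largest
rank in $S$, with $r(\emptyset)=-1$, and let $S\cdot w$ be the set of states
reached from $S$ by reading $w$. Then $r(S\cdot w)\leq r(S)$.

\begin{lemma}\label{lem:drop}
Let $a\not\sim b$ be letters, and suppose that $S\cdot az=S\neq\emptyset$ for
some word $z$. Then $r(S\cdot b)<r(S)=r(S\cdot a)$.
\end{lemma}

\begin{proof}
The equality holds because $r(S)\geq r(S\cdot a)\geq r(S\cdot az)$. Put $u=az$
and let $s\in S$. Every state of $S$ is reached from a state of $S$ by reading
$u$. Going backwards from $s$ until a state repeats, we find $p\in S$ with
$p\xrightarrow{u^j}p\xrightarrow{u^i}s$ for some $j\geq1$ and $i\geq0$. In
particular $r(S)\geq0$. Now let $s\xrightarrow{b}t$. The loop $u^{j(i+1)}$ begins
with $u^ia$, so it is incomparable with $u^ib$. Hence $p\fork t$, and
$r(t)<r(p)\leq r(S)$.
\end{proof}

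\begin{theorem}\label{thm:order}
Suppose that $L$ has polynomial antichain growth, and let $d=r(q_0)$. If $d=-1$
then $L$ is finite, and otherwise $W_L$ has order exactly $d$.
\end{theorem}

\begin{proof}
If $d=-1$ then $\A$ has no cycles, so assume $d\geq0$.

For the lower bound, take cyclic states $p_0\fork\cdots\fork p_d$. Choose a
non-empty loop $u_j$ at each $p_j$ and, for $j<d$, a word $v_j$ with
$p_j\xrightarrow{v_j}p_{j+1}$, in such a way that $u_j\not\sim v_j$. Passing to
powers, we may assume that the $u_j$ have a common length $\ell$. For suitable
$x,y$, the words
\[x\,u_0^{m_0}v_0\,u_1^{m_1}v_1\cdots u_d^{m_d}\,y,\qquad m_0+\cdots+m_d=m,\]
lie in $L$ and have length $c+m\ell$, where $c$ is a constant. Two of these
exponent sequences first differ at some $j<d$, so the two words are incomparable
by~\eqref{eq:ext}. Hence $W_L(c+m\ell)\geq\binom{m+d}{d}$.

For the upper bound, let $w\in L_{=n}$ and put
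$S_i=\{q_0\}\cdot w_1\ldots w_i$, which is non-empty. Call a pair $(S,a)$ an
\emph{exit} if there is no $z$ with $S\cdot az=S$. The record of $w$ consists of
the set of exits among the pairs $(S_{i-1},w_i)$, together with the sequence
$r(S_0),\ldots,r(S_n)$.

Suppose that $w\not\sim w'$ have the same record. Let them first differ at
position $i$, in letters $a\not\sim b$, and let $S=S_{i-1}$. Since the rank
sequences agree, $r(S\cdot a)=r(S\cdot b)$. By Lemma~\ref{lem:drop}, both $(S,a)$
and $(S,b)$ are exits, so both occur in the record of $w$. This is impossible,
since after an exit from $S$ the sequence of sets never returns to $S$.

Thus $W_L(n)$ is at most the number of records. The number of sets of exits is
bounded independently of $n$. The rank sequence is non-increasing and starts at
$d$, so it is determined by the times $T_0,\ldots,T_d$, where $T_k$ is the last
$i$ with $r(S_i)\geq k$. If $r(S_i)=-1$ then the rest of $w$ labels a path with
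no repeated state, so $n-i<|Q|$. Hence $T_0\geq n-|Q|$, and there are at most
$(|Q|+1)(n+1)^d$ rank sequences.
\end{proof}

\begin{corollary}
Given an NFA, one can decide in polynomial time whether its antichain growth is
polynomial, and if so compute the order.
\end{corollary}

\begin{proof}
We have $p\fork p'$ if and only if there are states $s,s'$ reached from $p$ by a
common word, and transitions $s\xrightarrow{a}t$ and $s'\xrightarrow{b}t'$ with
$a\not\sim b$, such that $p$ is reachable from $t$ and $p'$ from $t'$. This is
decided by reachability in $\A$ and in the product $\A\times\A$. The growth is
polynomial exactly when no $p$ satisfies $p\fork p$. In that case $d$ is the
length of a longest path in the acyclic graph that $\fork$ induces on the cyclic
states, or $-1$ if there are no such states.
\end{proof}

\section{Context-free languages}\label{sec:cf}

The criterion below is Mestel's~\cite[Section 5]{widths}, and adapts the
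criterion of Ginsburg and Spanier~\cite{gs} for boundedness. The antichain of
Theorem~\ref{thm:main} removes the need for the Ramsey-style construction here
too. For the upper bound we keep the induction on nonterminals, but count chains
that cover the language.

Let $G$ be a context-free grammar with start symbol $S$, in which each
nonterminal occurs in the derivation of some terminal word. For a nonterminal
$A$ and $w\in\Sigma^*$, put
\[R_{A,w}=\{u\in\Sigma^*\mid A\prodstar wAu\},\qquad
L_A=\{w\in\Sigma^*\mid R_{A,w}\neq\emptyset\}.\]

\begin{theorem}
If all the sets $L_A$ and $R_{A,w}$ are chains, then $\LL(G)$ has polynomial
antichain growth. Otherwise it has exponential antichain growth.
\end{theorem}

\begin{proof}
Given $A$, fix terminal words with $S\prodstar xAy$ and $A\prodstar z$. Suppose
that $A\prodstar uAu'$ and $A\prodstar vAv'$ with $u\not\sim v$. Apply these two
derivations in the order spelt out by an element of $(uuv+uvu)^mv$. This gives
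$2^m$ words of $\LL(G)$ of a common length linear in $m$. As in
Theorem~\ref{thm:main}, all these words, for all $m$, form an antichain. If
instead $R_{A,w}$ contains $u\not\sim v$, then, as in~\cite{widths}, the set
$xw^{2m}z(uv+vu)^my\subseteq\LL(G)$ is an antichain of $2^m$ words of a common
length linear in $m$.

Now suppose that all the sets are chains. For a set $N$ of nonterminals and
$X\in N\cup\Sigma$, let $L(X,N)$ consist of the yields of derivation trees with
root $X$ whose nonterminals all lie in $N$. We show by induction on $|N|$ that
$L(X,N)_{=n}$ is a union of polynomially many chains. This suffices, since an
antichain meets a chain at most once.

The claim is clear for $X\in\Sigma$. In a tree with root $A\in N$, choose an
occurrence of $A$ with no other occurrence below it, and let
$A\to X_1\ldots X_k$ be the production used there. The yield factors as
\[w\,z_1\ldots z_k\,u,\qquad w\in L_A,\quad
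z_j\in L(X_j,N\setminus\{A\}),\quad u\in R_{A,w}.\]
Fix the production, the lengths of the factors, and for each $j$ a chain
containing $z_j$ from the cover given by induction. There are polynomially many
choices. Two distinct words with the same choices first differ inside a pair of
corresponding factors. These factors both lie in $L_A$, or both lie in one of
the chosen chains, or are the last factors. In the last case the two words have
the same $w$, so the factors both lie in $R_{A,w}$. In each case the factors are
comparable, and hence so are the words.
\end{proof}

\section{Open problems}\label{sec:open}

The antichain in Theorem~\ref{thm:main} uses only two loops, and in general does
not attain the full exponential rate of $W_L$. Our arguments therefore do not
address the question, raised in~\cite{widths}, of computing this rate
efficiently.

In the polynomial case, Theorem~\ref{thm:main} has a small constant but a
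wasteful exponent. Theorem~\ref{thm:order} has the correct exponent, but its
constant comes from counting sets of exits in the subset automaton. It would be
interesting to know the best constant in the bound $W_L(n)=O(n^d)$, as a function
of the size of the NFA.

\end{document}
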